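\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{All Local Conservation Laws of the Generalized Konno--Oono System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bX}{\mathbf X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
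\maketitle

\begin{abstract}
D\'iaz Palencia and Reyes have proven that a subsequence of the one-forms generated by a Riccati pseudo-potential of the generalized Konno--Oono system consists of non-trivial, independent conservation laws. {\em We determine all local conservation laws of this system}, with smooth coefficients of arbitrary order that may depend explicitly on $x$ and $t$. On a natural dense open subset of the equation manifold they form the direct sum of three families: the full Riccati sequence at $\lambda=\infty$, a second sequence at $\lambda=0$, and the densities built from a characteristic integral. Fixing this integral removes the last family and creates exactly one new law. We also decide which laws extend to the whole equation manifold. The local classification is proven for the coupled dispersionless systems attached to all simple Lie algebras, and it yields all local conservation laws of the Lund--Regge system as well.
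\end{abstract}

\section{Introduction}

Equations arising in surface theory often come with a parameter-dependent Riccati system, and expanding it in the parameter produces closed one-forms, see \cite{CT}. Two questions then arise: which of these forms are non-trivial conservation laws, and does the equation have any others? In this paper we answer both questions for the generalized Konno--Oono system
\begin{equation}\tag{KO}
q_t+2rr_x=0\;,\qquad r_{xt}-2qr-4r\delta_x\delta_t=0\;,\qquad r\delta_{xt}+r_t\delta_x+r_x\delta_t=0\;,
\end{equation}
whose solutions describe surfaces immersed in $S^3$. Three lines of earlier work are relevant.

\begin{enumerate}
\item In \cite[Section 4]{DR}, D\'iaz Palencia and Reyes construct closed one-forms $\Theta^{(n)}$ for (KO) and prove that the classes of $\im\Theta^{(2m)}$, $m\geq0$, are linearly independent. They do so for (KO) itself and for the augmented system in which $S=q^2+r_x^2+4r^2\delta_x^2$ is a prescribed function $\kappa(x)$. Their theorem does not cover odd indices, and it gives no upper bound for the space of conservation laws.
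\item The substitution $w=re^{2i\delta}$ turns (KO) into the complex coupled dispersionless system, see \cite{KoK}. That system is related to the Lund--Regge equations \cite{Ko,LR}, it is a form of the sharp-line Maxwell--Bloch equations, and it has a Lie algebraic generalization due to Kakuhata and Konno \cite{KaK}. Sequences of conservation laws for equations of this kind are well known, see for instance \cite{DS,PS}.
\item Completeness results are scarcer. Antonov, Belov and Feigin \cite{ABF}, for the Maxwell--Bloch equations, and Feigin and Frenkel \cite{FF2}, for their Lie algebraic analogues, compute the integrals of motion whose densities are polynomials in one group of fields and their derivatives along one characteristic. For (KO), these are polynomials in $w,\overline w$ and their $t$-derivatives. Fox and Goertsches \cite{FG} and Fox \cite{F} find all smooth conservation laws of the scalar sinh-Gordon and Tzitz\'eica equations.
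\end{enumerate}

Our main result, Theorem \ref{ko} below, says that on the open dense set where the forms $\Theta^{(n)}$ are defined, {\em every} local conservation law of (KO) is a finite sum
\begin{equation}\label{main}
f(x,S,S_x,S_{xx},\dots)\,dx+\sum_{n\geq0}c_n\im\Theta^{(n)}+\sum_{n\geq1}e_n\im\Upsilon^{(n)}+d_HF\;,
\end{equation}
in which the forms $\Upsilon^{(n)}$ come from a second expansion of the same Riccati system. The constants $c_n,e_n$ are unique, and $f$ is unique up to a total derivative. For the augmented system the first summand is trivial, and precisely one further law appears. Theorem \ref{global} then gives the conservation laws of the whole equation manifold. We claim no novelty for the recursions that generate the forms in \eqref{main}. What is new, to the best of our knowledge, is that the list is complete and has no redundancies.

We do not solve determining equations order by order. Instead, we attach to an arbitrary conservation law a two-cocycle of a loop algebra for each of the two characteristic directions. Each cocycle is measured by a central charge, and the residue theorem forces the two charges to agree. Their common value is the only obstruction to writing the law in terms of known ones. Several ingredients are borrowed: the dressing action \cite{STS}, formal diagonalization \cite{DS}, the description of jet variables and potentials as coordinates on a group \cite{FF1,EF}, and the tau form of \cite{JMU}. Extending a cocycle along root directions and then using the relations among them is an idea from the rigidity theory of abelian group actions, see \cite{DK}.

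In Section 2 we fix terminology and write down the two Riccati sequences. In Section 3 we introduce the systems attached to simple Lie algebras and construct suitable coordinates for them, and in Section 4 we classify their conservation laws. We return to (KO) in Section 5, and we treat the Lund--Regge system in Section 6.

\section{The generalized Konno--Oono system}

\subsection{The main definitions}

We work on infinitely prolonged equation manifolds, with total derivatives $D_x,D_t$, see \cite{O}. Functions are smooth, and near each point they depend on finitely many coordinates, which may include $x$ and $t$. A {\em box} is an open set obtained by restricting finitely many coordinates to intervals. On a box we always take functions of finite order, shrinking the box if necessary.

\begin{definition}
A \emph{local conservation law} on an open set $\cU$ is a form $\omega=A\,dx+B\,dt$ with $D_tA=D_xB$. It is \emph{trivial} if $\omega=d_HF=D_xF\,dx+D_tF\,dt$ for a function $F$ on $\cU$. The quotient by the trivial laws is the horizontal cohomology $H^1(\cU)$.
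\end{definition}

The system (KO) degenerates at $r=0$ and is invariant under $r\mapsto-r$, so we let $S^\infty$ denote its equation manifold over $r>0$. In terms of $w=re^{2i\delta}$ it reads
\begin{equation}\label{ccd}
q_t+(|w|^2)_x=0\;,\qquad w_{xt}=2qw\;.
\end{equation}
We set $\bX=(q,w_x)\in\mathbb R\times\mathbb C=\mathbb R^3$. Coordinates on $S^\infty$ are
\[
x,\ t,\ r,\ \delta,\qquad w_{t^k}\quad(k\geq1),\qquad \bX_{x^k}\quad(k\geq0)\;.
\]
The function $S=|\bX|^2$ satisfies $D_tS=0$. We write $K=\sqrt S$ and, for $s=\pm1$, we define
\[
\cU_s=\{\,Q:=q+sK\neq0\,\}\subset S^\infty\;.
\]
Each of these two sets is open and dense, and their union is $\{S>0\}$. If $\kappa$ is a smooth positive function on an interval, $S^\infty_\kappa$ is the submanifold given by $S=\kappa(x)$ and its differential consequences.

\subsection{Two expansions of the pseudo-potential}

Let $\Gamma$ be the pseudo-potential of \cite{DR}, and set $R=e^{2i\delta}\Gamma$. The Riccati system and the closed one-form of that paper become
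\begin{gather}
R_x=i\lambda\,(w_x-2qR-\overline w_xR^2)\;,\qquad R_t=w+i\lambda^{-1}R+\overline wR^2\;,\label{ric}\\
\Theta=-2i\,d_H\delta-2i\lambda\,(q+\overline w_xR)\,dx+(i\lambda^{-1}+2\overline wR)\,dt\;.\label{theta}
\end{gather}
On $\cU_s$ we substitute $R=\sum_{n\geq0}R_n\lambda^{-n}$ into the first equation, and we obtain
\begin{equation}\label{rec1}
R_0=\frac{w_x}{Q}\;,\qquad 2sK\,R_{n+1}=iD_xR_n-\overline w_x\sum_{j=1}^nR_jR_{n+1-j}\;.
\end{equation}
The form $\Theta^{(n)}$, $n\geq0$, is the coefficient of $\lambda^{-n}$ in \eqref{theta}. We can also substitute $R=\sum_{n\geq1}P_n\lambda^n$ into the second equation, which gives
\begin{equation}\label{rec2}
P_1=iw\;,\qquad P_{n+1}=-iD_tP_n+i\overline w\sum_{j=1}^{n-1}P_jP_{n-j}\;.
\end{equation}
For this series, we denote by $\Upsilon^{(n)}$ the coefficient of $\lambda^n$ in \eqref{theta}:
\[
\Upsilon^{(1)}=2i\,(r^2dt-q\,dx)\;,\qquad \Upsilon^{(n)}=-2i\,\overline w_xP_{n-1}\,dx+2\overline wP_n\,dt\quad(n\geq2)\;.
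\]
For example, $\im\Upsilon^{(2)}=4r^2(\delta_t\,dt-\delta_x\,dx)$. These forms are defined on all of $S^\infty$.

\section{Coupled dispersionless systems and loop algebras}

\subsection{The systems}

Let $\g$ be a real Lie algebra of matrices whose complexification is simple, $G$ the corresponding connected group, and $\langle\,,\rangle$ a non-zero multiple of the Killing form. We fix a non-zero semisimple element $a\in\g$, and we write $\g=\z\oplus\m$, where $\z$ and $\m$ are the kernel and the image of $\ad_a$. We consider the system
\begin{equation}\label{cd}
u_x=[X,a]\;,\qquad X_t=[u,X]\;,\qquad u\in\m,\quad X\in\g\;,
\end{equation}
a first order form of the equations of \cite{KaK}. It is the zero curvature condition $d_H\Omega=\Omega\wedge\Omega$ for
\begin{equation}\label{Om}
\Omega=\lambda X\,dx+(\lambda^{-1}a+u)\,dt\;.
\end{equation}
Its equation manifold $\cE$ has coordinates $x,t,u_{t^k},X_{x^k}$, $k\geq0$. We recover \eqref{ccd} by taking $\g=\mathfrak{su}(2)$ and
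\begin{equation}\label{su2}
a=\frac12\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad
u=\begin{pmatrix}0&-\overline w\\ w&0\end{pmatrix},\qquad
X=i\begin{pmatrix}q&\overline w_x\\ w_x&-q\end{pmatrix}.
\end{equation}

We study $\cE$ near a point at which $X$ is regular semisimple; in the case \eqref{su2} this means $S>0$. There is then $g_0\in G$ such that, at this point, $\Ad_{g_0}^{-1}X$ is a regular element of a Cartan subalgebra $\h$. Let $\n=\h^\perp$. By the inverse function theorem, nearby values of $X$ can be written uniquely as
\[
X=\Ad_g b\;,\qquad g=g_0e^{\nu_0}\;,
\]
with $\nu_0\in\n$ small and $b$ in a small open set of regular elements of $\h$. Thus $\ad_b$ is invertible on $\n$. The $\h$-component of $\Ad_g^{-1}(X_t-[u,X])=0$ is $D_tb=0$. We treat two cases together:
\begin{itemize}
\item the {\em free case}, in which we work on $\cE$, and $\cP$ is the jet space with coordinates $x$ and $b_k=b_{x^k}$, $k\geq0$;
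\item the {\em constrained case}, in which we work on the submanifold $b_k=\beta^{(k)}(x)$, $k\geq0$, for a given function $\beta$, and $\cP$ is an interval with coordinate $x$.
\end{itemize}
In both cases $\partial$ denotes the total $x$-derivative of $\cP$.

\subsection{The dressing action}

We set
\[
\fL=\fL_0\oplus\fL_\infty\;,\qquad \fL_0=\g((\lambda))\;,\qquad \fL_\infty=\g((\lambda^{-1}))\;,
\]
and $\fL^N=\lambda^N\g[[\lambda]]\oplus\lambda^{-N}\g[[\lambda^{-1}]]$ for $N\geq1$. As a vector space, $\fL$ is the direct sum of the subalgebras
\[
\fL_+=\lambda\g[[\lambda]]\oplus\g[[\lambda^{-1}]]\qquad\mbox{and}\qquad \fL_-=\g[\lambda,\lambda^{-1}]\;,
\]
the second one being embedded diagonally. We write $\xi=\xi_++\xi_-$ accordingly. The Laurent polynomial $\xi_-$ collects the terms of degree $\leq0$ of the first component of $\xi$ and the terms of degree $>0$ of the second.

Let $\cG$ be the group of pairs $\Psi=(\Psi_0,\Psi_\infty)$ with $\Psi_0\in\exp(\lambda\g[[\lambda]])$ and $\Psi_\infty\in G\exp(\lambda^{-1}\g[[\lambda^{-1}]])$. It is the inverse limit of the finite-dimensional Lie groups $\cG/\exp\fL^N$, and its Lie algebra is $\fL_+$. For $\xi\in\fL$ we put $\hat\xi=\Psi\xi\Psi^{-1}$, and we define a vector field $Y_\xi$ on $\cG$ by
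\[
Y_\xi\Psi=\hat\xi_+\Psi\;.
\]
If $\xi\in\fL_+$, this is the left-invariant field $Y_\xi\Psi=\Psi\xi$. In general $Y_\xi\hat\eta=[\hat\xi_+,\hat\eta]$, and therefore
\[
([Y_\xi,Y_\eta]\Psi)\Psi^{-1}=\bigl([\hat\xi_+,\hat\eta]+[\hat\xi,\hat\eta_+]-[\hat\xi_+,\hat\eta_+]\bigr)_+=\bigl([\hat\xi,\hat\eta]-[\hat\xi_-,\hat\eta_-]\bigr)_+=[\hat\xi,\hat\eta]_+\;.
\]
Thus $[Y_\xi,Y_\eta]=Y_{[\xi,\eta]}$. We need three further facts.

\begin{itemize}
\item[(Y1)] The field $Y_\xi$ vanishes at $\Psi$ if $\xi\in\Psi^{-1}\fL_-\Psi$. This subalgebra is complementary to $\fL_+$, and it is spanned by its commutators since $[\g,\g]=\g$.
\item[(Y2)] If $Y_\xi F=0$ for all $\xi\in\fL_0$, or for all $\xi\in\fL_\infty$, then $Y_\xi F=0$ for all $\xi\in\fL$. Indeed, truncation of series gives $\fL=\fL_0+\fL_-+\fL^N=\fL_\infty+\fL_-+\fL^N$. We conjugate by $\Psi^{-1}$, which preserves $\fL_0,\fL_\infty$ and $\fL^N$. Then we use (Y1) and the fact that $Y_\xi F=0$ for $\xi\in\fL^N$ if $N$ is large.
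\item[(Y3)] The subspace $\m((\lambda))$ generates $\fL_0$, and $\n((\lambda^{-1}))$ generates $\fL_\infty$. Indeed, $\m+[\m,\m]$ is a non-zero ideal of $\g$, so it equals $\g$, and the same applies to $\n$.
\end{itemize}

\subsection{Adapted coordinates}

On $\mathbb R\times\cP\times\cG$, with $t$ as coordinate on the first factor, we define the commuting vector fields
\[
D_t=\frac{\partial}{\partial t}-Y_{\lambda^{-1}a}\;,\qquad D_x=\partial-Y_{\lambda b}\;,\qquad\mbox{where }\ \lambda^{-1}a\in\fL_0,\quad\lambda b\in\fL_\infty\;.
\]
For $\xi\in\fL_0$ and $\eta\in\fL_\infty$ we have
\begin{equation}\label{comm}
[D_t,Y_\xi]=-Y_{\lambda^{-1}[a,\xi]}\;,\quad [D_x,Y_\xi]=0\;,\qquad [D_x,Y_\eta]=-Y_{\lambda[b,\eta]}\;,\quad [D_t,Y_\eta]=0\;.
\end{equation}
If $\Lambda=(\lambda^{-1}a\,dt,\ \lambda b\,dx)$, the definitions give
\begin{equation}\label{lin}
d_H\Psi=\Omega\Psi-\Psi\Lambda\;,\qquad \Omega=(\Psi\Lambda\Psi^{-1})_-\;.
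\end{equation}
This $\Omega$ has the form \eqref{Om}, with $u\in\m$ and $X=\Ad_{\Psi_\infty(\infty)}b$. Applying $d_H$ to \eqref{lin} we find $d_H\Omega=\Omega\wedge\Omega$, so $u$ and $X$ satisfy \eqref{cd}.

We introduce the subalgebra $\fa=\lambda\z[[\lambda]]\oplus\h[[\lambda^{-1}]]$ of $\fL_+$, and we write its elements as $\phi=(\sum_{j\geq1}\phi_j\lambda^j,\sum_{j\leq0}\phi_j\lambda^j)$. If $\Psi_\infty(\infty)$ is close to $g_0$, solving order by order gives a unique factorization
\[
\Psi=Te^\phi\;,\qquad T=\Bigl(\exp\sum_{k\geq1}\mu_k\lambda^k\;,\ \ g\exp\sum_{k\geq1}\nu_k\lambda^{-k}\Bigr)\;,\qquad g=g_0e^{\nu_0}\;,
\]
with $\mu_k\in\m$, $\nu_k\in\n$, $\phi\in\fa$, and $\nu_0,\phi_0$ small. Since $e^\phi$ commutes with $\Lambda$, Equation \eqref{lin} becomes
\begin{equation}\label{diag}
T^{-1}\Omega T-T^{-1}d_HT=\Lambda+\Phi\;,\qquad \Phi=\sum_{j\in\mathbb Z}\Phi_j\lambda^j:=(d_He^\phi)e^{-\phi}\;,
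\end{equation}
and the form $\Phi$ takes values in $\fa$.

\begin{proposition}\label{coord}
In the free case, the functions $x,t,D_t^ku,D_x^kX$ are related to $x,t,b_k,\mu_k,\nu_k$ by an invertible change of coordinates.
\end{proposition}
\begin{proof}
We take the $\m$-component of the $dt$ part of \eqref{diag} at $\lambda=0$. It gives $u=-[a,\mu_1]$ and, by induction, $D_t\mu_k=[a,\mu_{k+1}]$ plus a function of $\mu_1,\dots,\mu_k$. Hence
\[
D_t^ku=-\ad_a^{k+1}\mu_{k+1}+(\mbox{a function of }\mu_1,\dots,\mu_k)\;.
\]
Next we take the $\n$-component of the $dx$ part at $\lambda=\infty$, using $X=\Ad_gb$. Its constant term is $(g^{-1}D_xg)_\n=[b,\nu_1]$, which determines $D_x\nu_0$ in terms of $b,\nu_0,\nu_1$ because $\nu_0$ is small. The other terms give $D_x\nu_k=[b,\nu_{k+1}]$ plus a function of $b,\nu_0,\dots,\nu_k$. Hence, for $k\geq1$,
\[
D_x^kX=\Ad_g\bigl(b_k-\ad_b^{k+1}\nu_k\bigr)+(\mbox{a function of }b_j,\nu_j,\ j<k)\;.
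\]
These triangular relations can be inverted, since $\ad_a$ and $\ad_b$ are invertible on $\m$ and $\n$ respectively.
\end{proof}

Thus $t,\mu_k,\nu_k$ and the coordinates of $\cP$ form a chart on the equation manifold, in the free case and, by restriction, in the constrained case. Since $u$ and $X$ satisfy \eqref{cd}, the fields $D_x,D_t$ act on functions of these coordinates as the usual total derivatives.

From now on $\cU$ is any box in this chart, and $\cP$ is replaced by the corresponding factor of $\cU$. We denote by $\widetilde\cU$ the box obtained by adding the coordinates $\phi_j$, with $\phi_0$ small. By \eqref{diag}, each $\Phi_j$ is a form on $\cU$.

A {\em character} of $\fa$ is a linear functional that involves finitely many coefficients and vanishes on commutators. Explicitly, it is a finite sum
\[
\chi(\phi)=\sum_j\langle z_j,\phi_j\rangle\;,\qquad z_j\in\h\ \ (j\leq0),\qquad z_1\in\z,\qquad z_j\in\mbox{centre of }\z\ \ (j\geq2)\;.
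\]
Since $\Phi$ differs from $d_H\phi$ by commutators, we have $\chi(\Phi)=d_H\chi(\phi)$. Therefore $\chi(\Phi)$ is a local conservation law on $\cU$, and $\chi(\phi)$ is its potential. We also note that $\Phi_{\pm1}=d_H\phi_{\pm1}$, and that the first terms of \eqref{diag} yield
\begin{equation}\label{first}
\langle a,\Phi_1\rangle=\langle a,X\rangle\,dx+\tfrac12\langle u,u\rangle\,dt\;,\qquad
\langle b,\Phi_{-1}\rangle=\tfrac12\bigl\langle[b,\nu_1],[b,\nu_1]\bigr\rangle\,dx+\langle a,X\rangle\,dt\;.
\end{equation}

\section{Classification of conservation laws}

We first classify the conservation laws on $\widetilde\cU$, and then we descend to $\cU$.

\begin{definition}
A linear map $c$ from a subspace of $\fL$ to the functions on $\widetilde\cU$ is \emph{admissible} if, for some $N$, it vanishes on the elements lying in $\fL^N$. An admissible map on $\fL$ is \emph{attached} to $\omega=A\,dx+B\,dt$ if
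\begin{equation}\label{att}
D_xc(\xi)=Y_\xi A\quad(\xi\in\fL_0)\;,\qquad D_tc(\eta)=Y_\eta B\quad(\eta\in\fL_\infty)\;.
\end{equation}
We set $\Delta c(\xi,\eta)=Y_\xi c(\eta)-Y_\eta c(\xi)-c([\xi,\eta])$.
\end{definition}

For example, $YF:\xi\mapsto Y_\xi F$ is attached to $d_HF$, and $\Delta(YF)=0$. On admissible maps defined on $\m((\lambda))$ and on $\n((\lambda^{-1}))$ respectively, we define the operators
\[
(\nabla_tc)(\xi)=D_tc(\xi)+c(\lambda^{-1}[a,\xi])\;,\qquad(\nabla_xc)(\eta)=D_xc(\eta)+c(\lambda[b,\eta])\;,
\]
the last term being evaluated pointwise. Equations \eqref{comm} say that $\nabla_t(YF)=Y(D_tF)$ and $\nabla_x(YF)=Y(D_xF)$.

\begin{proposition}\label{ker}
The operators $\nabla_t$ and $\nabla_x$ are bijective. If $D_tF=0$, then $F$ is a function on $\cP$. If $D_xF=0$, then $F$ is a function of $t$.
\end{proposition}
\begin{proof}
Write $c_j(y)=c(\lambda^jy)$ for $y\in\m$. The equation $\nabla_tc=e$ reads $c_{j-1}\circ\ad_a=e_j-D_tc_j$. Since $\ad_a$ is invertible on $\m$, descending induction gives exactly one solution vanishing for large $j$.

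If $D_tF=0$, then $\nabla_t(YF)=0$, so $Y_\xi F=0$ for $\xi\in\m((\lambda))$. By (Y3) and (Y2), $F$ does not depend on $\Psi$, and then $\partial F/\partial t=0$. The argument for $\nabla_x$ and $D_x$ is the same, and it ends with $\partial F=0$. Considering the highest $b_k$ that occurs in $F$, we conclude that $F$ depends only on $t$.
\end{proof}

Let a prime denote $d/d\lambda$. We write $\Res_0$ for the coefficient of $\lambda^{-1}$ in the component at $0$, and $\Res_\infty$ for minus the coefficient of $\lambda^{-1}$ in the component at $\infty$. We define skew-symmetric forms on $\fL$ by
\[
\gamma_0(\xi,\eta)=\Res_0\langle\xi',\eta\rangle\;,\qquad\gamma_\infty(\xi,\eta)=\Res_\infty\langle\xi',\eta\rangle\;,\qquad\gamma=\gamma_0+\gamma_\infty\;.
\]
The form $\gamma$ vanishes on $\fL_+\times\fL_+$ and on $\fL_-\times\fL_-$. We use the following description of the universal central extension of a loop algebra, see \cite{G,Ka}. The real version stated here follows from the complex one by taking real parts.

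\begin{theorem}[Garland]\label{garland}
Let $V$ be a real vector space, and let $e$ be a skew-symmetric bilinear map on $\g[\lambda,\lambda^{-1}]$, with values in $V$, such that the cyclic sums of $e([\xi,\eta],\zeta)$ vanish. Then $e(\xi,\eta)=\ell\,\gamma_0(\xi,\eta)+\rho([\xi,\eta])$ for some $\ell\in V$ and some linear map $\rho$ with values in $V$.
\end{theorem}

The central term is realized by one explicit conservation law, which is the tau form of \cite{JMU} in our setting.

\begin{proposition}\label{tau}
The form $\vartheta=-\langle b,\phi_{-1}\rangle\,dx-\langle a,\phi_1\rangle\,dt$ is a conservation law on $\widetilde\cU$. The map $c_*(\xi)=(\Res_0+\Res_\infty)\langle\Psi^{-1}\Psi',\xi\rangle$ is attached to $\vartheta$, and $\Delta c_*=\gamma$.
\end{proposition}
\begin{proof}
The map $c_*$ vanishes on $\fL_+$, so it is admissible. From $Y_\xi(\Psi^{-1}\Psi')=\Psi^{-1}(\hat\xi_+)'\Psi$ we obtain
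\[
Y_\xi c_*(\eta)-Y_\eta c_*(\xi)=\gamma(\hat\xi_+,\hat\eta)+\gamma(\hat\xi,\hat\eta_+)=\gamma(\hat\xi,\hat\eta)\;.
\]
Since $(\hat\xi)'=\Psi(\xi'+[\Psi^{-1}\Psi',\xi])\Psi^{-1}$, the right hand side equals $\gamma(\xi,\eta)+c_*([\xi,\eta])$. Thus $\Delta c_*=\gamma$. In particular,
\begin{equation}\label{sym}
Y_\xi c_*(\eta)=Y_\eta c_*(\xi)\qquad(\xi\in\fL_0,\ \eta\in\fL_\infty)\;.
\end{equation}
As $a\perp\m$ and $b\perp\n$, we have $c_*(\lambda^{-1}a)=\langle a,\phi_1\rangle$ and $c_*(\lambda b)=\langle b,\phi_{-1}\rangle$. Setting $\eta=\lambda b$, or $\xi=\lambda^{-1}a$, in \eqref{sym} gives the two conditions \eqref{att}. Making both substitutions shows that $\vartheta$ is closed.
\end{proof}

\begin{theorem}\label{cover}
Every conservation law on $\widetilde\cU$ can be written as
\[
\omega=\ell\,\vartheta+f\,dx+d_HF\;,
\]
where $\ell\in\mathbb R$ and $f$ is a function on $\cP$. The number $\ell$ is unique, and $f$ is unique modulo the image of $\partial$.
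\end{theorem}
\begin{proof}
Let $\omega=A\,dx+B\,dt$. We construct a map attached to $\omega$, normalize it, and integrate it.

\paragraph{Step I. Existence of an attached map.}
By Proposition \ref{ker}, there is an admissible map $c^\circ$ on $\m((\lambda))$ with $\nabla_tc^\circ=YB$. Since $D_x$ commutes with $\nabla_t$ and with $Y_\xi$ for $\xi\in\fL_0$, we have
\[
\nabla_t(D_xc^\circ-YA)=Y(D_xB-D_tA)=0\;.
\]
Therefore $Y_\xi A=D_xc^\circ(\xi)$ for $\xi\in\m((\lambda))$. Now, the elements $\xi\in\fL_0$ for which $Y_\xi A$ is a total $x$-derivative form a subalgebra: if $Y_{\xi_i}A=D_xF_i$, then
\[
Y_{[\xi_1,\xi_2]}A=D_x(Y_{\xi_1}F_2-Y_{\xi_2}F_1)\;.
\]
By (Y3), this subalgebra is $\fL_0$. We choose $N$ such that $YA$ vanishes on $\fL^N$, we set $c=0$ on $\fL_0\cap\fL^N$, and we choose primitives on a basis of a complement. This gives an admissible map on $\fL_0$ satisfying the first condition in \eqref{att}. By Proposition \ref{ker},
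\begin{equation}\label{cc}
c(\xi)-c^\circ(\xi)\ \mbox{ is a function of $t$ for }\xi\in\m((\lambda))\;.
\end{equation}
Since $D_tb=0$, the operator $D_t$ commutes with $\nabla_x$. Hence the same argument, starting from the equation $\nabla_xc=YA$ on $\n((\lambda^{-1}))$, defines $c$ on $\fL_\infty$.

\paragraph{Step II. The two central charges.}
For $\xi,\eta\in\fL_0$, Equation \eqref{att} implies $D_x\Delta c(\xi,\eta)=0$, so that $\Delta c(\xi,\eta)$ is a function of $t$. The Jacobi identity gives, for any three elements of $\fL$,
\begin{equation}\label{jac}
\sum_{\rm cyclic}\Bigl(Y_\zeta\,\Delta c(\xi,\eta)-\Delta c([\xi,\eta],\zeta)\Bigr)=0\;.
\end{equation}
On $\fL_0$ the first terms vanish, and Theorem \ref{garland} applies with $V$ the space of functions of $t$. Thus
\[
\Delta c(\xi,\eta)=\ell_0(t)\,\gamma_0(\xi,\eta)+\rho([\xi,\eta])
\]
for Laurent polynomials $\xi,\eta\in\fL_0$. Taking $\xi,\eta\in\lambda^N\g[\lambda]$ we see that $\rho$ vanishes on $\lambda^{2N}\g[\lambda]$, so it extends to an admissible map on $\fL_0$. Each term of the identity is admissible in either argument when the other is fixed, and so the identity holds on all of $\fL_0$.

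We replace $c$ by $c+\rho$, which preserves \eqref{att} and \eqref{cc}, and we treat $\fL_\infty$ in the same way. We arrive at
\[
\Delta c=\ell_0\gamma_0\ \mbox{ on }\fL_0\times\fL_0\;,\qquad\Delta c=\ell_\infty\gamma_\infty\ \mbox{ on }\fL_\infty\times\fL_\infty\;,
\]
where $\ell_0$ is a function of $t$ and $\ell_\infty$ is a function on $\cP$.

\paragraph{Step III. Vanishing of the mixed terms.}
We fix $\eta\in\fL_\infty$ and consider the admissible map $e(\xi)=\Delta c(\xi,\eta)$ on $\fL_0$. By \eqref{cc}, on $\m((\lambda))$ it equals $Y_\xi c(\eta)-Y_\eta c^\circ(\xi)$. Hence
\[
(\nabla_te)(\xi)=Y_\xi D_tc(\eta)-Y_\eta(\nabla_tc^\circ)(\xi)=Y_\xi Y_\eta B-Y_\eta Y_\xi B=0\;,
\]
and so $e$ vanishes on $\m((\lambda))$. Equation \eqref{jac} gives $e([\xi_1,\xi_2])=Y_{\xi_1}e(\xi_2)-Y_{\xi_2}e(\xi_1)$, and (Y3) implies that $e=0$. Thus $\Delta c=\ell_0\gamma_0+\ell_\infty\gamma_\infty$ on $\fL\times\fL$.

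\paragraph{Step IV. Equality of the central charges.}
We fix a point of $\widetilde\cU$, with group component $\Psi$, and an element $y\in\g\subset\fL_-$ with $\langle y,y\rangle\neq0$. Let $\tilde y=\Psi^{-1}y\Psi\in\fL$, $\xi=\lambda\tilde y$ and $\eta=\lambda^{-1}\tilde y$. These elements commute, and $Y_\xi,Y_\eta$ vanish at our point by (Y1). Therefore $\Delta c(\xi,\eta)=0$ there.

On the other hand, $\langle\tilde y,\tilde y\rangle=\langle y,y\rangle$ does not depend on $\lambda$, so $\langle\xi',\eta\rangle=\lambda^{-1}\langle y,y\rangle$ in both components. By Step III,
\[
(\ell_0-\ell_\infty)\langle y,y\rangle=0\;.
\]
The point was arbitrary. Since $\ell_0$ depends only on $t$ and $\ell_\infty$ does not depend on $t$, both are equal to a constant $\ell$. By Proposition \ref{tau}, after replacing $(\omega,c)$ by $(\omega-\ell\vartheta,\,c-\ell c_*)$ we can assume that $\Delta c=0$.

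\paragraph{Step V. Integration.}
We define a one-form along $\cG$, with $t$ and the coordinates of $\cP$ as parameters, by assigning the value $c(\xi)$ to the left-invariant field $Y_\xi$, $\xi\in\fL_+$. Since $c$ is admissible, this form has finitely many non-zero coefficients, and so it is defined on a box in some finite-dimensional group $\cG/\exp\fL^M$. The equation $\Delta c=0$ says that it is closed. The Poincar\'e lemma gives a function $F$ on $\widetilde\cU$ with $c=YF$ on $\fL_+$. Replacing $(\omega,c)$ by $(\omega-d_HF,\,c-YF)$, we can assume that $c$ vanishes on $\fL_+$.

At a given point, $\Delta c=0$ implies that $c([\xi,\eta])=0$ for all $\xi,\eta\in\Psi^{-1}\fL_-\Psi$. By (Y1), $c$ vanishes on all of $\fL$ at that point. Hence $c=0$, and by \eqref{att} and (Y2) the functions $A$ and $B$ do not depend on $\Psi$. They satisfy $\partial A/\partial t=\partial B$, and so
\[
\omega=A|_{t=t_0}\,dx+d_H\int_{t_0}^tB\,dt\;.
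\]

\paragraph{Step VI. Uniqueness.}
Suppose that $\ell\vartheta+f\,dx=d_HF$. Then $c=\ell c_*-YF$ is attached to $-f\,dx$, so its values on $\fL_0$ are functions of $t$. It follows that $\ell\gamma_0(\xi,\eta)=-c([\xi,\eta])$ on $\fL_0$. Taking $\xi=\lambda y$ and $\eta=\lambda^{-1}y$ in $\fL_0$ we obtain $\ell=0$. Then $D_tF=0$, so $F$ is a function on $\cP$ and $f=\partial F$.
\end{proof}

In the constrained case, we choose an $\h$-valued function $\sigma(x)$ with $d\sigma/dx=\beta$, and we set
\begin{equation}\label{Xi}
\Xi=\vartheta+d_H\bigl(t\langle a,\phi_1\rangle+\langle\sigma,\phi_{-1}\rangle\bigr)=t\,\langle a,\Phi_1\rangle+\langle\sigma,\Phi_{-1}\rangle\;.
\end{equation}
The last expression shows that $\Xi$ is a {\em local} conservation law on $\cU$.

\begin{theorem}\label{general}
Let $\omega$ be a local conservation law of \eqref{cd} on $\cU$.
\begin{itemize}
\item[(a)] In the free case, $\omega=f\,dx+\chi(\Phi)+d_HF$ on $\cU$. Here $\chi$ is a unique character of $\fa$, and $f$ is a function on $\cP$ which is unique modulo the image of $\partial$.
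\item[(b)] In the constrained case, $\omega=\ell\,\Xi+\chi(\Phi)+d_HF$ on $\cU$, for a unique number $\ell$ and a unique character $\chi$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\zeta\in\fa$, the field $Y_\zeta$ generates the right translation $e^\phi\mapsto e^\phi e^{\epsilon\zeta}$ and leaves $T$ fixed. It commutes with $D_x$ and $D_t$ by \eqref{comm}, and the functions on $\cU$ are precisely those annihilated by all these fields. The Campbell--Hausdorff formula gives $Y_\zeta\chi(\phi)=\chi(\zeta)$.

In the free case we write $\omega=\ell\vartheta+f\,dx+d_H\widetilde F$ on $\widetilde\cU$, and we apply $Y_\zeta$ with $\zeta=\lambda^{-1}z$, $z\in\h$. We find $d_H(Y_\zeta\widetilde F)=\ell\langle b,z\rangle\,dx$, so $\ell\langle b,z\rangle$ belongs to the image of $\partial$ by Proposition \ref{ker}. Its variational derivative with respect to $b$ is $\ell z$, and therefore $\ell=0$. In the constrained case $f(x)\,dx$ is trivial, and we can use $\Xi$ instead of $\vartheta$.

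Thus, in both cases $\omega=\omega_0+d_H\widetilde F$, where $\omega_0$ is $f\,dx$ or $\ell\,\Xi$. Since $\omega$ and $\omega_0$ are forms on $\cU$, we have $d_H(Y_\zeta\widetilde F)=0$ for all $\zeta\in\fa$. By Proposition \ref{ker}, $\chi(\zeta):=Y_\zeta\widetilde F$ is a constant. The functional $\chi$ involves finitely many coefficients, and it vanishes on commutators because its values are constants. It is therefore a character, and $F=\widetilde F-\chi(\phi)$ is a function on $\cU$. This gives the decomposition.

The uniqueness of $\ell$ and $f$ is part of Theorem \ref{cover}. Finally, if $\chi(\Phi)=d_HF$ on $\cU$, then $\chi(\phi)-F$ is constant, and applying $Y_\zeta$ we obtain $\chi=0$.
\end{proof}

\begin{remark}
If $a$ is regular, each power of $\lambda$ contributes exactly $\operatorname{rank}\g$ conservation laws. For general $\g$ we make no claim at the points where $X$ is not regular semisimple. For {\rm (KO)}, extension across these points is the subject of Theorem \ref{global}.
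\end{remark}

\section{Return to the generalized Konno--Oono system}

\subsection{The complete list of conservation laws}

On $S^\infty_\kappa$ we set $\mathbf n=\bX/K$, we choose $L(x)$ with $dL/dx=\sqrt{\kappa(x)}$, and we define
\[
\Xi_\kappa=t\,(r^2dt-q\,dx)+L(x)\Bigl(\frac{|\mathbf n_x|^2}{4K}\,dx-\frac qK\,dt\Bigr)\;.
\]

\begin{theorem}\label{ko}
Let $s=\pm1$.
\begin{itemize}
\item[(a)] Every local conservation law of {\rm (KO)} on $\cU_s$ has the form \eqref{main}. It is trivial if and only if all the constants $c_n,e_n$ vanish and $f$ is the total derivative of a function of $x,S,S_x,\dots$
\item[(b)] The classes of $\im\Theta^{(n)}$ $(n\geq0)$, $\im\Upsilon^{(n)}$ $(n\geq1)$ and $\Xi_\kappa$ form a basis of $H^1(\cU_s\cap S^\infty_\kappa)$.
\end{itemize}
Both statements also hold on arbitrarily small neighbourhoods of each point of these sets. In particular, the forms listed are linearly independent in the cohomology of every non-empty open subset.
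\end{theorem}
\begin{proof}
We use \eqref{su2} and the trace form. Both $\z$ and $\h$ are the diagonal subalgebra, and we take $b=\operatorname{diag}(isK,-isK)$. Functions on $\cP$ are then functions of $x,S,S_x,\dots$ The algebra $\fa$ is abelian, and $\Phi_j=\operatorname{diag}(i\varphi_j,-i\varphi_j)$ for real one-forms $\varphi_j$. The forms $\chi(\Phi)$ are the finite linear combinations of the $\varphi_j$, $j\in\mathbb Z$.

The first column of $g$ is an eigenvector of $X$ with eigenvalue $isK$, so it is proportional to $(Q,w_x)$. Thus the entry $T_{11}$ is an invertible series in both components of $T$. The first column of \eqref{diag}, written as $d_HT=\Omega T-T(\Lambda+\Phi)$, shows that $R=T_{21}/T_{11}$ satisfies both equations \eqref{ric}, and that
\[
d_H\log T_{11}=\Omega_{11}+\Omega_{12}R-(\Lambda+\Phi)_{11}\;.
\]
The constant term of $R$ is $w_x/Q$ at $\lambda=\infty$ and $0$ at $\lambda=0$, so these two series are those given by \eqref{rec1} and \eqref{rec2}. Comparing with \eqref{theta} we obtain
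\[
\Theta=-2(\Lambda+\Phi)_{11}-2\,d_H(i\delta+\log T_{11})\;.
\]
Hence, modulo trivial laws, $\Theta^{(n)}=-2i\varphi_{-n}$ for $n\geq0$ and $\Upsilon^{(n)}=-2i\varphi_n$ for $n\geq1$. In particular, the real parts contribute nothing.

In the constrained case we take $\sigma=Lb/K$. We have $\langle a,X\rangle=q$ and $\langle u,u\rangle=-2r^2$. Also $D_x(X/K)=\Ad_g[[b,\nu_1],b/K]$, which implies $\langle[b,\nu_1],[b,\nu_1]\rangle=-|\mathbf n_x|^2/2$. Equations \eqref{first} and \eqref{Xi} now give $\Xi=-\Xi_\kappa$. Theorem \ref{general} therefore proves (a) and (b) on boxes.

It remains to pass from boxes to $\cU_s$. The map $\bX\mapsto(K,R_0)$ is a diffeomorphism from $\{Q\neq0\}$ onto $(0,\infty)\times\mathbb C$. So $\cU_s$ is the product of the jet space $\cP$ of positive functions $K(x)$ with a linear space, whose coordinates are $t,\log r,\delta$, the $w_{t^k}$ and the $D_x^kR_0$.

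Let $\omega$ be a conservation law on $\cU_s$. By uniqueness, the coefficients $c_n,e_n$ found on boxes are locally constant, hence constant, and we subtract the corresponding terms. Locally we now have $\omega=f\,dx+d_HF$, and $F$ is determined up to a function on $\cP$ by Proposition \ref{ker}. The differentials of these local functions along the linear factor fit together into a closed form. Radial integration gives a global function $F$ such that $\omega-d_HF=f\,dx$, with $f$ constant along the linear factor. This is \eqref{main}. If $f\,dx=d_HF$, then $F$ is a function on $\cP$, again by Proposition \ref{ker}. The same reasoning applies to $\cU_s\cap S^\infty_\kappa$.
\end{proof}

\subsection{Extension to the whole equation manifold}

The formulas \eqref{rec1} are singular at $Q=0$. We now determine whether this singularity can be removed by changing representatives.

\begin{theorem}\label{global}
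Restriction to $\cU_+$ is injective on $H^1(\{S>0\})$ and on $H^1(S^\infty)$. Moreover:
\begin{itemize}
\item[(a)] the class \eqref{main} extends to $\{S>0\}$ if and only if $c_0=0$;
\item[(b)] it extends to $S^\infty$ if and only if all $c_n$ vanish and $f$ can be chosen so that it extends smoothly to $S^\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $R_\pm$ and $\Theta_\pm$ be the series at $\lambda=\infty$ for $s=\pm1$. On the connected set $\cU_+\cap\cU_-=\{w_x\neq0\}$, Equations \eqref{ric} and \eqref{theta} give
\[
\Theta_++\Theta_-=2\,d_H\log(R_+-R_-)-4i\,d_H\delta\;,\qquad R_+-R_-=\frac{2K}{\overline w_x}+O(\lambda^{-1})\;.
\]
Thus $\im(\Theta_+^{(n)}+\Theta_-^{(n)})$ is trivial there for $n\geq1$, while for $n=0$ it is equivalent to $2\,d_H\arg w_x$. This last form is locally trivial. It is not trivial on $\{w_x\neq0\}$, since a primitive would differ locally from $2\arg w_x$ by a constant.

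Let $\omega$ be defined on $\{S>0\}$, and let us expand it on $\cU_+$ and on $\cU_-$. Local uniqueness on the intersection shows that $c_n^-=-c_n^+$, that $e_n^-=e_n^+$, and that $f^+-f^-$ has zero variational derivative, so it is a total derivative. Then $c_0^+\,d_H\arg w_x$ is trivial on the intersection, and so $c_0^+=0$. If $\omega$ is trivial on $\cU_+$, the same relations show that it is trivial on $\cU_-$. The two primitives differ by a constant on the intersection, so $\omega$ is trivial.

Conversely, for $n\geq1$ we write $\im(\Theta_+^{(n)}+\Theta_-^{(n)})=d_HF$, and we take a partition of unity $\rho_\pm(q/K)$ subordinate to $\cU_\pm$. The forms $\im\Theta_+^{(n)}-d_H(\rho_-F)$ on $\cU_+$ and $-\im\Theta_-^{(n)}+d_H(\rho_+F)$ on $\cU_-$ agree on the intersection, and they define the required extension.

\smallskip

(b) The condition is clearly sufficient. Let $\omega=A\,dx+B\,dt$ be a conservation law on $S^\infty$. After subtracting the terms $e_n\im\Upsilon^{(n)}$, and absorbing a multiple of $\delta$ into $F$, we have on $\cU_+$
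\[
A=f+\sum c_n\varrho_n+D_xF\;,\qquad B=\sum c_nJ_n+D_tF\;.
\]
By \eqref{theta} and \eqref{rec1}, $\varrho_n=-2\operatorname{Re}(\overline w_xR_{n+1})$ is a function of the $\bX_{x^k}$ which is positively homogeneous of degree $-n$, and $J_n$ does not involve $w_{t^k}$ for $k\geq1$.

First we remove the dependence of $F$ on $r,\delta$ and the $w_{t^k}$. Let $\partial_k$, $k\geq0$, be the partial derivative with respect to the real part of $w_{t^k}$, the $\bX_{x^j}$ being fixed; imaginary parts are treated in the same way. Since $[\partial_{k+1},D_t]=\partial_k$, descending induction gives
\[
\partial_kF=\sum_{j\geq0}(-D_t)^j\,\partial_{k+1+j}B\;.
\]
The right hand side is smooth on $S^\infty$. Let $F_0$ be the value of $F$ at $r=1$, $\delta=0$, $w_{t^k}=0$ $(k\geq1)$. Integrating along segments, we see that $F-F_0$ extends smoothly to $S^\infty$. We subtract $d_H(F-F_0)$ from $\omega$. Then $F$ and, by density, $A$ depend only on $x,t$ and the $\bX_{x^k}$.

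Let $\mathbf E$ be the Euler operator with respect to $\bX$, with $t$ as a parameter. The vector $\mathbf E(f)$ is parallel to $\bX$, and so
\[
\bX\times\mathbf E(A)=\sum c_n\,\bX\times\mathbf E(\varrho_n)\qquad\mbox{on }\cU_+\;.
\]
We multiply all the $\bX_{x^k}$ by $\epsilon$ and let $\epsilon\to0^+$. The left hand side tends to zero, while the $n$th summand is multiplied by $\epsilon^{-n}$. Hence every summand vanishes. In the dependent variables $(K,R_0)$, this says that $\sum c_n\varrho_n$ has zero variational derivative with respect to $R_0$. This function also vanishes when $R_0$ and its derivatives do, so the homotopy formula \cite[Section 5.4]{O} shows that it is a total $x$-derivative. By Proposition \ref{ker}, a conservation law whose density is a total $x$-derivative is trivial. Theorem \ref{ko} now gives $c_n=0$ for all $n$.

Finally, the homotopy formula in the variables $\bX$ shows that, on $S^\infty$, $A$ differs by a total $x$-derivative from the smooth function
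\[
\tilde f=\int_0^1\bX\cdot\mathbf E(A)[\epsilon\bX]\,d\epsilon\;.
\]
On $\cU_+$ we have $\mathbf E(A)=\mathbf E(f)$, so that $\tilde f$ is a function of $x,S,S_x,\dots$ there. By density $D_t\tilde f=0$ on $S^\infty$. Thus $\omega-\tilde f\,dx$ is equivalent to a form $\tilde B\,dt$ with $D_x\tilde B=0$. The function $\tilde B$ depends only on $t$ on $\cU_+$, hence everywhere, and so $\omega$ is equivalent to $\tilde f\,dx$. If the original law is trivial on $\cU_+$, then all $e_n$ and $\mathbf E(f)$ vanish, so $\tilde f=0$ and the law is trivial on $S^\infty$.
\end{proof}

\begin{remark}
Consequently, the restriction $Q\neq0$ in {\rm\cite{DR}} can be weakened to $S>0$ for the classes of $\im\Theta^{(n)}$ with $n\geq1$, but not for $n=0$. No non-zero combination of these classes extends across $S=0$. The forms $\im\Upsilon^{(n)}$, on the other hand, are infinitely many independent conservation laws on all of $S^\infty$.
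\end{remark}

\section{The Lund--Regge system}

In suitably scaled light-cone variables, the Lund--Regge system \cite{LR} is
\begin{equation}\label{lr}
\theta_{xt}-2\sin\theta\cos\theta+\frac{\cos\theta}{\sin^3\theta}\,\psi_x\psi_t=0\;,\qquad(\cot^2\theta\,\psi_x)_t+(\cot^2\theta\,\psi_t)_x=0\;.
\end{equation}
We consider the constrained case of \eqref{su2} with $b=\operatorname{diag}(i,-i)$. Let $h=\Psi_\infty(\infty)\in SU(2)$, and let $(\alpha,\omega_*)$ be its first column. By \eqref{lin}, $D_th=uh$, and $h^{-1}D_xh=e^{-\phi_0}[b,\nu_1]e^{\phi_0}$ is off-diagonal. If $z$ is the lower left entry of this last matrix, then
\begin{equation}\label{spinor}
\alpha_t=-\overline w\omega_*\;,\quad(\omega_*)_t=w\alpha\;,\quad\alpha_x=-z\overline{\omega_*}\;,\quad(\omega_*)_x=z\overline\alpha\;,\quad w_x=2\overline\alpha\omega_*\;.
\end{equation}
Where $\alpha\omega_*\neq0$, it follows that
\[
\alpha_{xt}+\frac{\overline\alpha\,\alpha_x\alpha_t}{1-|\alpha|^2}+2\alpha(1-|\alpha|^2)=0\;,
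\]
and this is \eqref{lr} for $\alpha=e^{i\psi}\cos\theta$. We keep the notation $\varphi_j$ from the proof of Theorem \ref{ko}.

\begin{corollary}
At every point of the equation manifold of \eqref{lr} with $\sin\theta\cos\theta\neq0$, the germs of local conservation laws modulo trivial ones have the basis
\[
\cot^2\theta\,(\psi_t\,dt-\psi_x\,dx)\;,\qquad\varphi_j\quad(j\in\mathbb Z,\ j\neq0)\;,\qquad\Xi\;.
\]
\end{corollary}
\begin{proof}
The triangular relations in the proof of Proposition \ref{coord} show that $x,t,h,D_t^kw,D_x^kz$ and the $\phi_j$ with $j\neq0$ are local coordinates on $\widetilde\cU$. By \eqref{spinor} we can use instead $x,t,D_t^k\alpha,D_x^k\alpha$, which are the coordinates of the equation manifold of \eqref{lr}, together with the extra coordinates $\arg\omega_*$ and $\phi_j$, $j\neq0$.

The coordinate $\arg\omega_*$ is translated by conjugating $\Psi$ with a constant diagonal matrix, and $\phi_j$ is translated by right multiplication with an element of $\exp(\lambda^j\h)$. Each of these operations commutes with $D_x,D_t$ and fixes all the other coordinates. Therefore $d_H\arg\omega_*$, the $\varphi_j$ with $j\neq0$, and $\Xi$ are local conservation laws of \eqref{lr}. By \eqref{spinor}, $d_H\arg\omega_*$ is the first form of our list.

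By Theorem \ref{cover}, any local conservation law of \eqref{lr} equals $\ell\,\Xi+d_HF$ near a point of $\widetilde\cU$, for a unique $\ell$. The derivatives of $F$ with respect to the extra coordinates are annihilated by $d_H$, so they are constants. Thus $F$ is a local function plus a finite linear combination of the extra coordinates. This combination is unique, since $F$ is determined up to a constant.
\end{proof}

\end{document}
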